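\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ep}{\varepsilon_{\rm p}}
\newcommand{\ew}{\varepsilon_{\rm w}}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title{Convergence of Phase-Field Relaxation Dynamics for Molecular Solvation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relaxation dynamics of the phase-field model of molecular solvation. It is an Allen--Cahn equation coupled to a Poisson--Boltzmann equation whose dielectric coefficient depends on the phase field. Its sharp-interface limit was known only through formal asymptotics, and the convergence of forces only under the hypothesis that the free energies converge. We prove, for every dielectric contrast, that the phase fields converge to the motion by surface tension and dielectric boundary force as long as that motion is smooth. The convergence of free energies need only be assumed initially; at later times it is a conclusion, and so is the convergence of forces. For well-prepared data all these errors are of first order in the interface thickness, and this rate is optimal. We also determine the first-order term, with a second-order remainder. It contains a field-dependent surface tension that no monotone interpolation of the dielectric coefficient can remove.
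\end{abstract}

\section{Introduction}

Equilibria of implicit-solvent models are computed by relaxation, that is, by following a gradient flow of the free energy. We prove that the phase-field relaxation converges to the sharp-interface one, and we find the leading error. This section recalls the two dynamics and summarizes the results. Precise definitions follow in Section~\ref{s:main}.

\subsection{A Sharp-Interface Model of Relaxation}

In the variational implicit-solvent model \cite{DSM}, an interface $\Gamma=\partial G$ splits a region $\Omega\subset\R^3$ into the solute $G$, which holds the atoms $x_1,\dots,x_N$, and the solvent. Let $\chi$ be the characteristic function of $G$. With the surface tension scaled to $1$, the free energy is
\[
F_0[\Gamma]=P_0|G|+\mathrm{Area}(\Gamma)+\rho_0\int_{\Omega\setminus G}U\,dx+F_{\rm ele}[\chi].
\]
Here $P_0$ is the pressure, $\rho_0$ the solvent density, and $U$ a sum of Lennard-Jones potentials centered at the atoms. For any bounded function $\phi$, the electrostatic free energy is
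\begin{equation}\label{Fele}
F_{\rm ele}[\phi]=-\min_{\psi-\psi_\infty\in H^1_0(\Omega)}E_\phi[\psi],\quad
E_\phi[\psi]=\int_\Omega\Big[\frac{\ve(\phi)}2|\nabla\psi|^2-\rho\psi+(\phi-1)^2B(\psi)\Big]dx .
\end{equation}
The dielectric coefficient $\ve$ has the value $\ve(1)=\ep$ in the solute and $\ve(0)=\ew$ in the solvent, $\rho$ is the solute charge density, and the convex function $B$ accounts for the ions. The minimizer $\psi_\phi$ solves the Poisson--Boltzmann equation
\begin{equation}\label{PB}
\dv(\ve(\phi)\nabla\psi_\phi)-(\phi-1)^2B'(\psi_\phi)=-\rho .
\end{equation}
We write $\psi_\Gamma$ for $\psi_\chi$.

Let $\nu$ be the outer unit normal of $G$ and $H$ the mean curvature, so that $\dv_\Gamma\nu=2H$. Set $j=\ve(\chi)\nabla\psi_\Gamma\cdot\nu$ and $\nabla_\Gamma=(I-\nu\otimes\nu)\nabla$. The normal boundary force $f=-\delta_\Gamma F_0$ is \cite{LCZ,DLL}
\begin{equation}\label{force}
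f=-2H-P_0+\rho_0U-\frac12\Big(\frac1\ep-\frac1\ew\Big)j^2-\frac12(\ew-\ep)|\nabla_\Gamma\psi_\Gamma|^2-B(\psi_\Gamma).
\end{equation}
In the sharp-interface relaxation, the normal velocity of $\Gamma_t$ is
\begin{equation}\label{sharp}
v_\nu=f .
\end{equation}

\subsection{A Phase-Field Model of Relaxation}

The phase-field free energy of \cite{LL,Sun}, with interface thickness $\xi>0$ and $W(s)=18s^2(1-s)^2$, is
\[
F_\xi[\phi]=\int_\Omega\Big[\frac\xi2|\nabla\phi|^2+\frac1\xi W(\phi)+P_0\phi^2+\rho_0U(\phi-1)^2\Big]dx+F_{\rm ele}[\phi].
\]
On the time scale of interface motion its gradient flow is
\begin{equation}\label{AC}
\xi\partial_t\phi=\xi\Delta\phi-\frac1\xi W'(\phi)-2P_0\phi-2\big(\rho_0U-B(\psi_\phi)\big)(\phi-1)+\frac12\ve'(\phi)|\nabla\psi_\phi|^2,
\end{equation}
with the homogeneous Neumann condition on $\partial\Omega$.

Li and Liu \cite{LL} derived \eqref{sharp} from \eqref{AC} by matched asymptotic expansions. Dai, Li, and Lu \cite{DLL} proved that $F_\xi$ $\Gamma$-converges to $F_0$. They also proved that the forces converge along any convergent sequence of phase fields whose free energies converge to that of the limit. They showed by example that the latter hypothesis is not automatic. Two questions remained: whether solutions of \eqref{AC} satisfy this hypothesis, and whether their limit obeys \eqref{sharp}.

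\subsection{Main Results and Connections to Existing Studies}

Let $\Gamma_t$ be a smooth solution of \eqref{sharp} on $[0,T]$. With no restriction on the ratio $\ew/\ep$, we prove the following.
\begin{enumerate}
\item[(1)] The convergence of the dynamics. If the phase fields and their free energies converge at $t=0$, then the phase fields, free energies, electrostatic potentials, and forces converge uniformly on $[0,T]$; cf.\ Theorem~\ref{t:main}. The convergence continues past the collapse of a component of the interface. It is global in time for flows that tend to an isolated local minimizer; cf.\ Corollary~\ref{c:long}.
\item[(2)] The optimal rate. For well-prepared data all these errors are $O(\xi)$, and the $L^1$ error of the phase field is exactly of this order; cf.\ Theorem~\ref{t:main}.
\item[(3)] The first-order correction. Up to $O(\xi^2)$ in the sense of distributions, the interface is displaced by $\xi h_1$. Here $h_1$ solves the linearization of an explicit corrected law of motion. The free energy has a corresponding expansion; cf.\ Theorem~\ref{t:first}.
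\end{enumerate}
We make no claim about the flow after a neck pinches or two sheets collide.

The main obstacle is the last term of \eqref{AC}. It destroys the comparison principle on which the viscosity approach \cite{ESS} rests. For rough phase fields it is little better than integrable, uniformly in $\xi$, whereas the theory of forced Allen--Cahn equations \cite{MR} needs a weighted $L^2$ bound. Moreover, displacing the interface by $h$ changes the electric field by an amount of order one in a layer of width $h$. So $\|\nabla\psi_\phi-\nabla\psi_\Gamma\|_{L^2}^2$ is linear in $h$, while a stability estimate must be quadratic.

Our starting point is the relative entropy method of Fischer, Laux, and Simon \cite{FLS}, which goes back to \cite{JS,FH}. We take from it the calibration by an extended normal and the weighted bulk error. The method has been applied to a volume constraint \cite{KL} and to a fluid with matched viscosities \cite{HL}. Moving wells are treated in \cite{GMS} under a hypothesis of energy convergence.

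The closest rigorous results with a phase-dependent coefficient concern viscosity. Fischer and Hensel \cite{FH} proved weak--strong uniqueness for a sharp-interface problem. They recognized that the kink of the velocity must be compensated, and did so by means of regularized height functions. Abels and Fei \cite{AF} obtained a sharp-interface limit from approximate solutions and a spectral estimate, for data very close to these solutions; see also \cite{AFLM}.

We compensate the kink with the field of a laminate, familiar from inner expansions \cite{LL}, evaluated at the actual phase field. The main new step is a trace inequality on the diffuse interface (Lemma~\ref{l:trace}). It shows that this field is a gradient, and that its flux is divergence-free, up to errors that are quadratic and of lower order. No graph structure or density bound is required. The resulting estimates are accurate enough to linearize the flow and so obtain (3). Corrections of the kind in (3) are known formally for other models \cite{Almgren,NPH,Alber}. In particular, the impossibility of removing them by a scalar interpolation was observed in \cite{NPH}.

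\subsection{Organization of the Paper}

Section~\ref{s:main} contains the assumptions and the theorems. In Section~\ref{s:rel} we decompose the free energy relative to a smooth interface, and in Section~\ref{s:PB} we estimate the electrostatic part. The convergence of the dynamics is proved in Section~\ref{s:dyn}, and the first-order correction is derived in Section~\ref{s:first}.

\section{Main Theorems}\label{s:main}

\subsection{Assumptions}

We work with the hypotheses of \cite{DLL}, but with smooth data:
\begin{enumerate}
\item[(A1)] $\Omega\subset\R^3$ is a bounded domain with $C^\infty$ boundary, $x_1,\dots,x_N\in\Omega$, $P_0,\rho_0>0$, and $\rho,\psi_\infty\in C^\infty(\overline\Omega)$;
\item[(A2)] $U\in C^\infty(\overline\Omega\setminus\{x_1,\dots,x_N\})$, and $U(x)\ge|x-x_i|^{-3}$ near each $x_i$;
\item[(A3)] $\ve\in C^\infty(\R)$ is monotone, equal to $\ew$ on $(-\infty,0]$ and to $\ep$ on $[1,\infty)$, where $\ep,\ew>0$ are distinct;
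\item[(A4)] $B\in C^\infty(\R)$ is strictly convex, $B(0)=B'(0)=0$, and $B'(\pm\infty)=\pm\infty$.
\end{enumerate}
We use two results of \cite{DLL}. First, for $|\phi|\le3$ the minimizer in \eqref{Fele} exists, is the unique weak solution of \eqref{PB} with boundary value $\psi_\infty$, and is bounded in $H^1\cap L^\infty$ independently of $\phi$. Second, $F_\xi$ $\Gamma$-converges in $L^1$ to $F_0$, extended to sets of finite perimeter, and sequences of bounded free energy are precompact in $L^1$. The second result is needed only for Corollary~\ref{c:long}.

An interface $\Gamma=\partial G$ is \emph{admissible} if $G$ is an open set with $C^\infty$ boundary that contains the atoms and $\overline G\subset\Omega$. By the Schauder theory of transmission problems \cite{LU}, $\psi_\Gamma$ is smooth up to the boundary on each side of $\Gamma$, and it depends smoothly on $\Gamma$. The electrostatic part of $f$ is a smooth map from $C^{k+1,\alpha}$ normal graphs to $C^{k,\alpha}$. Thus \eqref{sharp} is a lower-order perturbation of mean curvature flow, and standard parabolic theory \cite{Lunardi} gives a smooth solution for a short time. By a \emph{smooth solution} we always mean a smooth family of admissible interfaces satisfying \eqref{sharp}.

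Solutions of \eqref{AC} are understood in the following sense.

\begin{proposition}\label{p:exist}
For each small $\xi>0$ there is $C_\xi$ with the following property. Let $\phi_0\in H^1(\Omega)$, $-1\le\phi_0\le2$, and $F_\xi[\phi_0]<\infty$. Then there is a unique $\phi\in H^1_{\rm loc}([0,\infty);L^2(\Omega))$ with $\phi(0)=\phi_0$, $-1\le\phi\le2$, and $\phi(t)\in H^1(\Omega)$, such that for a.e.\ $t$
\begin{equation}\label{subgrad}
F_\xi[\tilde\phi]\ge F_\xi[\phi(t)]-\xi\int_\Omega\partial_t\phi\,(\tilde\phi-\phi(t))\,dx-C_\xi\|\tilde\phi-\phi(t)\|_{L^2}^2
\end{equation}
for all $\tilde\phi\in H^1(\Omega)$ with $|\tilde\phi|\le3$. Moreover, $F_\xi[\phi(t)]$ is absolutely continuous with derivative $-\xi\|\partial_t\phi\|_{L^2}^2$.
\end{proposition}

The choice $\tilde\phi=\phi+\tau\varphi$ with $\tau\to0$ gives the weak form of \eqref{AC}.

\subsection{Definition of the Relative Free Energy}\label{ss:def}

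Fix a smooth family of admissible interfaces with a compact set of parameters. Let $d$ be the signed distance to $\Gamma$, positive in the solvent. Choose $d_0,r_0>0$ such that $d$ is smooth on the tube $\{|d|\le3d_0\}\subset\Omega$, and the closed balls $\{|x-x_i|\le r_0\}$ are disjoint, lie in $G$, and miss the tube. Let $\omega$ be the union of the open balls. Write $\rho_0U=U_0+U_1$, where $U_0\in C^\infty(\overline\Omega)$ and $U_1\ge0$ vanishes farther than $r_0/2$ from the atoms.

In the tube we put $\nu=\nabla d$, and we define $j$ and $\nabla_\Gamma$ with this $\nu$. Other functions given on $\Gamma$ are extended constantly along the normals. Let $\eta=\eta(d)\in[0,1]$ be smooth, equal to $1$ for $|d|\le d_0$ and to $0$ for $|d|\ge2d_0$. Let $\sigma$ be smooth, odd, and nondecreasing, with $\sigma'(0)>0$ and $\sigma=\pi/2$ on $[d_0,\infty)$. Set
\[
n=\cos\sigma(d)\,\nabla d,\qquad\vt=\sin\sigma(d).
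\]
Then $|n|^2+\vt^2=1$, and $|\vt|$ is comparable to $\min(|d|,1)$.

For $x\in\Omega$ and $|s|\le3$, define the laminate field, its flux, and a local energy density by
\begin{align*}
e(x,s)&=\nabla\psi_\Gamma+\eta\Big(\frac1{\ve(s)}-\frac1{\ve(\chi)}\Big)j\nu,\qquad J(x,s)=\ve(s)e(x,s),\\
g(x,s)&=P_0s^2+\big(U_0-B(\psi_\Gamma)\big)(s-1)^2+\rho\psi_\Gamma-\frac{\ve(s)}2\big(|\nabla\psi_\Gamma|^2-|e-\nabla\psi_\Gamma|^2\big).
\end{align*}
With $w(s)=6s(1-s)$ and $\Phi(s)=3s^2-2s^3$, so that $w^2=2W$ and $\Phi'=w$, let
\[
b(x)=g(x,1)-g(x,0),\qquad m(x,s)=\frac{g(x,s)-g(x,0)-b(x)\Phi(s)}{w(s)},\qquad q=w+\xi m .
\]
The function $m$ is smooth in $s$. Since $\ve'(0)=\ve'(1)=0$,
\begin{equation}\label{mends}
m(x,0)=\tfrac13\big(B(\psi_\Gamma)-U_0\big),\qquad m(x,1)=m_1:=-\tfrac13P_0 .
\end{equation}
To handle the singularities of $U$, let $q_0=w+\xi m_1$ and
\[
F_\omega[\phi]=\int_\omega\Big[\frac\xi2|\nabla\phi|^2+\frac{q_0(\phi)^2}{2\xi}+U_1(\phi-1)^2\Big]dx,\qquad\Theta_\xi=\inf_{H^1(\omega)}F_\omega .
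\]
Denote by $s_1=1+\xi m_1/6+O(\xi^2)<1$ the zero of $q_0$ near $1$. Test $F_\omega$ with a function equal to $1$ within distance $r$ of the atoms and to $s_1$ beyond distance $2r$. This gives $0\le\Theta_\xi=o(\xi)$. For Lennard-Jones potentials, the choice $r=\xi^{1/12}$ gives $\Theta_\xi=O(\xi^{5/4})$.

Finally, fix a smooth nondecreasing $\Psi$ with $\Psi=0$ on $(-\infty,1/4]$ and $\Psi=1$ on $[3/4,\infty)$. For a phase field $\phi$, put
\begin{gather*}
Z=\xi\nabla\phi+q(x,\phi)n,\qquad\fe=\frac1{2\xi}\big(|Z|^2+\vt^2q(x,\phi)^2\big),\\
\cE_1=\int_{\Omega\setminus\omega}\fe\,dx+F_\omega[\phi]-\Theta_\xi,\qquad
\cE_0=\int_\Omega\vt\,(\Psi(\phi)-\chi)\,dx=\int_\Omega|\vt|\,|\Psi(\phi)-\chi|\,dx .
\end{gather*}
The \emph{relative free energy} is $\cE=\cE_1+\cE_0+\xi^2$. We call $\phi$ \emph{well prepared} if, with constants independent of $\xi$,
\begin{equation}\label{prepared}
\cE\le C\xi^2,\qquad\Big|\int_\Omega\varphi\,(\Phi(\phi)-\chi)\,dx\Big|\le C\xi^2\|\varphi\|_{C^1}\quad\forall\varphi\in C^1(\overline\Omega).
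\end{equation}
Such phase fields exist for every admissible interface; cf.\ Lemma~\ref{l:data}.

\subsection{Theorem on Free-Energy and Force Convergence}

As in \cite{DLL}, the surface and electrostatic stresses are
\begin{align*}
T_{\rm sur}(\phi)&=\Big[\frac\xi2|\nabla\phi|^2+\frac1\xi W(\phi)\Big]I-\xi\nabla\phi\otimes\nabla\phi,\\
T_{\rm ele}(\phi)&=\ve(\phi)\nabla\psi_\phi\otimes\nabla\psi_\phi-\Big[\frac{\ve(\phi)}2|\nabla\psi_\phi|^2+(\phi-1)^2B(\psi_\phi)\Big]I .
\end{align*}
We measure the errors by
\begin{align*}
D_\xi&=\|\phi-\chi\|_{L^1}+|F_\xi[\phi]-F_0[\Gamma]|,\\
\Err_\xi&=D_\xi+\|\psi_\phi-\psi_\Gamma\|_{W^{1,1}}+\|T_{\rm ele}(\phi)-T_{\rm ele}(\chi)\|_{L^1}\\
&\quad+\sup_{\|\Xi\|_{C^1}\le1}\Big|\int_\Omega T_{\rm sur}(\phi):\Xi\,dx-\int_\Gamma(I-\nu\otimes\nu):\Xi\,dS\Big| .
\end{align*}
The volume and van der Waals stresses are polynomials in $\phi$. So $\Err_\xi$ bounds the error in each of the four forces of \cite{DLL}, tested against $C^2$ vector fields with compact support away from the atoms.

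\begin{theorem}[Convergence of the relaxation dynamics]\label{t:main}
Let $\Gamma_t$, $0\le t\le T$, be a smooth solution of \eqref{sharp}, and let $K>0$. There are $C,\xi_0>0$ such that, for $\xi\le\xi_0$, every solution of \eqref{AC} with $F_\xi[\phi(0)]\le K$ satisfies
\begin{equation}\label{mainest}
\Err_\xi(t)^2\le C\cE(t),\qquad\cE(t)\le C\cE(0),\qquad\cE(0)\le C\big(D_\xi(0)+\xi\big)
\end{equation}
for all $t\in[0,T]$. In particular:
\begin{enumerate}
\item[\rm(1)] If $D_\xi(0)\to0$ as $\xi\to0$, then $\Err_\xi(t)\to0$ uniformly on $[0,T]$.
\item[\rm(2)] If $\cE(0)=O(\xi^2)$, then, for small $\xi$ and some $C'$,
\[
\xi/C'\le\|\phi(t)-\chi(t)\|_{L^1}\le\Err_\xi(t)\le C'\xi\qquad\forall t\in[0,T].
\]
\end{enumerate}
\end{theorem}

Part (1) assumes at $t=0$ exactly what \cite{DLL} assumes for force convergence. This allows the theorem to be restarted.

\begin{corollary}\label{c:long}
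Assume $D_\xi(0)\to0$.
\begin{enumerate}
\item[\rm(1)] Let $\Gamma_t$ be a smooth solution on $[0,T_1)$ and on $[T_1,T]$. Suppose that $\chi(t)\to\chi(T_1)$ in $L^1$ and $F_0[\Gamma_t]\to F_0[\Gamma_{T_1}]$ as $t\uparrow T_1$, as when a solvent pocket collapses. Then $\Err_\xi(t)\to0$ for each $t\in[0,T]$.
\item[\rm(2)] Let $\Gamma_t$ be a smooth solution on $[0,\infty)$. Suppose that it converges, in $L^1$ and in free energy, to an isolated $L^1$-local minimizer of $F_0$. Then $\sup_{t\ge0}D_\xi(t)\to0$.
\end{enumerate}
\end{corollary}

\subsection{Theorem on the First-Order Correction}

Define two numbers that depend only on the interpolation $\ve$:
\[
\alpha_\parallel=\int_0^1\frac{\ve-\ew-(\ep-\ew)\Phi}{w}\,ds,\qquad
\alpha_\perp=\int_0^1\frac{\ve^{-1}-\ew^{-1}-(\ep^{-1}-\ew^{-1})\Phi}{w}\,ds .
\]
The corrections to the surface tension and to the free energy are
\begin{align}
\gamma_1&=-\frac{\alpha_\parallel}2|\nabla_\Gamma\psi_\Gamma|^2+\frac{\alpha_\perp}2j^2-\frac16\big(P_0+\rho_0U-B(\psi_\Gamma)\big),\label{gamma1}\\
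F_1[\Gamma]&=\int_\Gamma\gamma_1\,dS-\frac{P_0^2}{18}|G|-\frac1{18}\int_{\Omega\setminus G}\big(\rho_0U-B(\psi_\Gamma)\big)^2dx .\notag
\end{align}

For $\zeta\in C^\infty(\Gamma)$, let $\delta_\zeta F_1$ and $f'\zeta$ be the derivatives of $F_1$ and $f$ along the normal graphs $\{x+\tau\zeta\nu:x\in\Gamma\}$ at $\tau=0$. The operator $f'$ is $\Delta_\Gamma$ plus a nonlocal operator of order one. It is symmetric on $L^2(\Gamma)$ because $f=-\delta_\Gamma F_0$. Let $\partial_t^\circ$ be the time derivative along normal trajectories. Linearizing the corrected law
\[
(1+\xi\gamma_1)v_\nu=-\delta_\Gamma(F_0+\xi F_1)
\]
at $\xi=0$ gives the equation $\partial_t^\circ h_1=f'h_1-\delta_\Gamma F_1-\gamma_1f$, which we solve with $h_1(0)=0$ by transposition. That is, given $t_0\le T$ and $\varphi\in C^\infty(\Gamma_{t_0})$, let $\zeta$ be the smooth solution of the backward parabolic problem
\begin{equation}\label{adjoint}
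\partial_t^\circ\zeta+f'\zeta+2Hf\zeta=0\quad\text{on }\Gamma_t,\ 0\le t\le t_0,\qquad\zeta(t_0)=\varphi,
\end{equation}
and set
\[
\langle h_1(t_0),\varphi\rangle=-\int_0^{t_0}\Big(\delta_\zeta F_1[\Gamma_t]+\int_{\Gamma_t}\gamma_1f\zeta\,dS\Big)dt .
\]

\begin{theorem}[First-order correction]\label{t:first}
In the setting of Theorem~\ref{t:main}, let $\phi(0)$ be well prepared. Then, for each $\varphi\in C^\infty(\overline\Omega)$ and uniformly in $t\in[0,T]$,
\begin{gather}
\int_\Omega\varphi\,\big(\Phi(\phi(t))-\chi(t)\big)dx=\xi\langle h_1(t),\varphi\rangle+O(\xi^2),\label{exp1}\\
F_\xi[\phi(t)]=F_0[\Gamma_t]+\xi\big(F_1[\Gamma_t]-\langle h_1(t),f\rangle\big)+\Theta_\xi+O(\xi^2).\label{exp2}
\end{gather}
For data that are not well prepared, both formulas hold with the remainder $O(D_\xi(0)+\xi)$.
\end{theorem}

A direct computation gives
\[
\alpha_\parallel+\ep\ew\,\alpha_\perp=\int_0^1\frac{(\ve-\ep)(\ve-\ew)}{\ve\,w}\,ds<0 .
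\]
This is Drude's integral for a thin dielectric layer. Hence no interpolation satisfying (A3) cancels both field-dependent terms in \eqref{gamma1}.

\section{The Relative Free Energy}\label{s:rel}

In this section and the next, $\xi$ is small and $\phi\in H^1(\Omega)$ satisfies $-1\le\phi\le2$ and $F_\xi[\phi]\le K$. Constants may depend on $K$, the data, and the family of interfaces, but not on $\xi$ or $\phi$. Apart from the gradient, $W$, and $U_1$ terms, all terms of $F_\xi$ are bounded. Hence
\begin{equation}\label{apriori}
\int_\Omega\Big(\xi|\nabla\phi|^2+\frac{w^2+q^2}\xi\Big)dx+\cE\le C .
\end{equation}
Here and below, a function of $(x,s)$ under an integral is evaluated at $s=\phi(x)$ unless indicated otherwise. We write
\[
u=\phi-\chi,\qquad[p](x)=p(x,\phi(x))-p(x,\chi(x)),\qquad a(s)=(s-1)^2 .
\]
We write $A\prec\cE$ if for every $\kappa>0$ there is $C_\kappa$ such that
\[
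|A|\le\kappa\cE_1+C_\kappa(\cE_0+\xi^2).
\]
By Young's inequality, $A\prec\cE$ implies $\cE^{1-\theta}|A|^\theta\prec\cE$ for $0<\theta\le1$.

Let $\cS$ be the class of functions of $x$, $s$, and the parameters that are continuous across $\Gamma$ and smooth up to the boundary on each side. They are Lipschitz. The functions $\nabla_\Gamma\psi_\Gamma$ and $j$ are continuous across $\Gamma$, and for $|d|\le d_0$
\begin{gather}
e=\nabla_\Gamma\psi_\Gamma+\frac j{\ve(s)}\nu,\qquad J=\ve(s)\nabla_\Gamma\psi_\Gamma+j\nu,\label{laminate}\\
g=P_0s^2+\big(\rho_0U-B(\psi_\Gamma)\big)a(s)+\rho\psi_\Gamma-\frac{\ve(s)}2|\nabla_\Gamma\psi_\Gamma|^2+\frac{j^2}{2\ve(s)}-\frac{j^2}{\ve(\chi)} .\notag
\end{gather}
Thus $e,J,b,m\in\cS$. Put
\[
M(x,s)=\int_0^sm(x,s')\,ds',\qquad Q=\Phi+\xi M,\qquad\lambda=\eta\,(b+\dv n).
\]
Comparing the formula for $g$ with \eqref{force} and \eqref{gamma1}, we find
\begin{equation}\label{onGamma}
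\lambda=-f\quad\text{and}\quad M(x,1)=\gamma_1\qquad\text{on }\Gamma .
\end{equation}

\begin{lemma}\label{l:decomp}
We have
\begin{equation}\label{decomp}
F_\xi[\phi]=F_0[\Gamma]+\xi F_1[\Gamma]+\Theta_\xi+L+\cR,
\end{equation}
where
\begin{gather*}
L=\int_\Omega\lambda[Q]\,dx,\qquad\cR=\cE_1+\int_\Omega\big([p_1]+\xi[p_2]\big)dx-R,\\
p_1=(1-\eta)b\Phi+\chi_\omega w(m-m_1),\qquad p_2=n\cdot\nabla_xM-\eta bM-\tfrac12\chi_{\Omega\setminus\omega}m^2,
\end{gather*}
and, with $\mathcal B(v)=B(\psi_\Gamma+v)-B(\psi_\Gamma)-B'(\psi_\Gamma)v$,
\begin{equation}\label{R}
R=\min_{v\in H^1_0}\int_\Omega\Big\{\frac{\ve(\phi)}2|\nabla v-[e]|^2+[J]\cdot\nabla v+[a]B'(\psi_\Gamma)v+a(\phi)\mathcal B(v)\Big\}dx .
\end{equation}
The minimum is attained at $v=\psi_\phi-\psi_\Gamma$.
\end{lemma}

\begin{proof}
Since $e(x,\chi)=\nabla\psi_\Gamma$,
\[
\frac{\ve(\phi)}2|\nabla\psi_\Gamma+\nabla v|^2=\frac{\ve(\phi)}2|\nabla v-[e]|^2+J(x,\phi)\cdot\nabla v+\frac{\ve(\phi)}2\big(|\nabla\psi_\Gamma|^2-|[e]|^2\big).
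\]
Insert this in $E_\phi[\psi_\Gamma+v]$, and subtract the weak form of the equation for $\psi_\Gamma$ tested with $v$. Minimizing over $v$ yields
\[
F_\xi[\phi]=\int_\Omega\Big[\frac\xi2|\nabla\phi|^2+\frac W\xi+g+U_1a\Big]dx-R,\qquad F_0[\Gamma]=\mathrm{Area}(\Gamma)+\int_\Omega g(x,\chi)\,dx .
\]
The definitions of $q$ and $\fe$ give
\[
\frac W\xi+g=\frac{q^2}{2\xi}+g(x,0)+b\Phi-\frac\xi2m^2,\qquad\frac\xi2|\nabla\phi|^2+\frac{q^2}{2\xi}=\fe-q\,n\cdot\nabla\phi .
\]
Also $-\int q\,n\cdot\nabla\phi=\int(Q\dv n+\xi n\cdot\nabla_xM)$. Hence
\[
F_\xi[\phi]=\int_\Omega(\fe+U_1a+p)\,dx-R,\quad p=g(x,0)+b\Phi+Q\dv n+\xi\big(n\cdot\nabla_xM-\tfrac12m^2\big).
\]
The divergence theorem on $G$, \eqref{mends}, and \eqref{onGamma} give $\int p(x,\chi)\,dx=F_0+\xi F_1$. Next,
\[
[p]=\lambda[Q]+(1-\eta)b[\Phi]+\xi\big[n\cdot\nabla_xM-\eta bM-\tfrac12m^2\big].
\]
On $\omega$ we have $n=0$, $\chi=1$, and $(q^2-q_0^2)/(2\xi)=[w(m-m_1)]+\frac\xi2[m^2]$. Adding the terms proves \eqref{decomp}.
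\end{proof}

Errors concentrate in a thin layer, so we use the mixed norms
\[
\|y\|_*^2=\int_\Gamma\Big(\int_{-d_0}^{d_0}|y(x+z\nu)|\,dz\Big)^2dS+\int_{\{|d|>d_0\}}|y|^2dx,\qquad\|v\|_\#=\|\nabla v\|_*+\|v\|_{L^2}.
\]
Clearly $\|y\|_{L^1}\le C\|y\|_*\le C\|y\|_{L^2}$. On almost every normal segment, $\sup|v|\le\int|\nabla v|\,dz+C(\int v^2dz)^{1/2}$. Therefore
\begin{equation}\label{dual}
\int_\Omega|y||v|\,dx\le C\|y\|_*\|v\|_\#,\qquad\|v\|_\#\le C\|v\|_{H^1}.
\end{equation}

\begin{lemma}\label{l:basic}
The following estimates hold:
\begin{gather}
\frac{w^2}\xi\le-2n\cdot\nabla\Phi(\phi)+C\fe+C\xi\quad\text{a.e.\ in }\Omega\setminus\omega,\label{density}\\
\frac1\xi\int_\Omega\vt^2\Psi'(\phi)^2dx\le C\cE_1,\label{Psi}\\
\int_\Omega|\vt|u^2dx\prec\cE,\qquad\|u\|_*^2\prec\cE,\qquad\|u\|_{L^4}\cE_1\prec\cE .\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
Since $\xi\nabla\phi=Z-qn$, we have $-\xi n\cdot\nabla\Phi(\phi)=wq-w(\vt^2q+n\cdot Z)$. As $q=w+O(\xi)$, Young's inequality gives \eqref{density}.

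On $\Omega\setminus\omega$, \eqref{Psi} follows from $\Psi'\le C|q|$. On $\omega$, replace $\phi$ by $\max(\phi,s_1)$. This removes the first two terms of $F_\omega$ on $\{\phi<s_1\}$ and does not increase the third. So
\[
F_\omega[\phi]-\Theta_\xi\ge\frac1{2\xi}\int_{\omega\cap\{\phi<s_1\}}q_0^2\,dx,
\]
which completes the proof of \eqref{Psi}.

For \eqref{lower}, note that $|u|\le|[\Psi]|+C|w|$ and $|[\Psi]|\le1$. Since $\Theta_\xi\le C\xi$, we have $\int_\omega w^2\le C\xi\cE_1+C\xi^2\prec\cE$. By \eqref{apriori},
\[
\int_{\Omega\setminus\omega}|\vt|q^2dx\le\int_{\Omega\setminus\omega}\Big(\kappa\frac{\vt^2q^2}\xi+\frac{\xi q^2}\kappa\Big)dx\le2\kappa\cE_1+C_\kappa\xi^2 .
\]
This proves the first assertion. On each normal segment,
\[
\Big(\int|[\Psi]|\,dz\Big)^2\le C\int|z|\,|[\Psi]|\,dz,\qquad
\Big(\int|q|\,dz\Big)^2\le\frac{\pi\kappa}\xi\int\Big(z^2+\frac{\xi^2}{\kappa^2}\Big)q^2dz .
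\]
Integrating over $\Gamma$ and using \eqref{apriori} proves the second assertion. The third follows from $\|u\|_{L^4}\cE_1\le C\|u\|_*^{1/4}\cE^{7/8}$.
\end{proof}

Since $|w|\le C|u|$, we also have
\begin{equation}\label{L1}
\|u\|_{L^1}+\|q\|_{L^1}+\|Z\|_{L^1(\Omega\setminus\omega)}\le C\cE^{1/2}.
\end{equation}

\begin{lemma}\label{l:data}
For every admissible $\Gamma$ there are well-prepared phase fields with $-1\le\phi\le2$ and bounded $F_\xi[\phi]$.
\end{lemma}

\begin{proof}
Let $\varphi_\xi=\eta(1+e^{6d/\xi})^{-1}+(1-\eta)\chi$ and $s_0=-\xi m(x,0)/6$. Outside $\omega$, put $\phi=s_0(1-\varphi_\xi)+s_1\varphi_\xi$. Then $q=O(\xi^2)$ where $\varphi_\xi\in\{0,1\}$. By Taylor's formula,
\[
q=(1+O(\xi))\,w(\varphi_\xi)+O(\xi^2),\qquad\xi\nabla\phi=-(1+O(\xi))\,w(\varphi_\xi)\nu+O(\xi^2).
\]
Thus $|Z|+|\vt q|\le C(\xi+|\vt|)w(\varphi_\xi)+C\xi^2$, and $\int_{\Omega\setminus\omega}\fe\le C\xi^2$.

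On $\omega$, take $\tilde\phi$ with $F_\omega[\tilde\phi]\le\Theta_\xi+\xi^2\le C\xi$. By truncation we may assume $s_1\le\tilde\phi\le1$. In this range $|q_0|$ is comparable to $\tilde\phi-s_1$. For each $i$, some shell of width $\xi$ in $\{r_0/2<|x-x_i|<r_0\}$ carries energy at most $C\xi^2$. Interpolate between $\tilde\phi$ and $s_1$ across this shell. This defines $\phi$ on $\omega$, with $F_\omega[\phi]\le\Theta_\xi+C\xi^2$.

Finally, $[\Psi]$ is supported in $\{|d|\le C\xi\}$, so $\cE_0\le C\xi^2$. The second condition in \eqref{prepared} holds because $\Phi(\phi)=\Phi(\varphi_\xi)+O(\xi w(\varphi_\xi)+\xi^2)$, and $\Phi(\varphi_\xi)-\chi$ is an odd, exponentially decaying function of $d/\xi$ for $|d|\le d_0$.
\end{proof}

\section{The Poisson--Boltzmann Electrostatics}\label{s:PB}

Consider vector fields $A(x,s)$ in $\cS$ with $\partial_sA=0$ at $s=0$ and $s=1$. We call $A$ \emph{tangential} if $\partial_sA\cdot\nu=0$ on $\Gamma$ for all $s$. We call it \emph{normal} if $\partial_sA\times\nu=0$ on $\Gamma$ and $\partial_sA=0$ for $|d|\ge2d_0$. By \eqref{laminate}, $J$ is tangential and $e$ is normal. We extend $[A]$ by zero outside $\Omega$. A function $v\in H^1(\Omega)$ is called \emph{controlled} if
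\[
\|v\|_\#^2\prec\cE\quad\text{and}\quad\|v\|_{L^\infty}\le C\|u\|_{L^4}.
\]

\begin{lemma}\label{l:trace}
Let $A$ be tangential. For all $v\in H^1(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{trace}
\Big|\int_\Omega[A]\cdot\nabla v\,dx\Big|\le C\|u\|_*\|v\|_\#+C\cE_1^{1/2}\Big(\int_\Omega\big(v^2+|v||\nabla v|\big)dx\Big)^{1/2}+C\|v\|_{L^\infty}\cE_1 .
\end{equation}
Consequently, $\int[A]\cdot\nabla v\prec\cE$ if $v$ is controlled, and $\|\dv[A]\|_{H^{-1}(\R^3)}^2\prec\cE$.
\end{lemma}

\begin{proof}
The field $(1-\eta)[A]$ is bounded by $C|u|$ and vanishes for $|d|\le d_0$. Its contribution is at most $C\|u\|_*\|\nabla v\|_*$. So we may replace $A$ by $\eta A$. The jump of $A(x,\chi)$ across $\Gamma$ has no normal component, and hence
\[
\dv[A]=[\dv_xA]+\frac1\xi\,\partial_sA\cdot(Z-qn).
\]
The first term is bounded by $C|u|$ and is handled by \eqref{dual}. The field $\partial_sA/w$ is Lipschitz, and its normal component vanishes on $\Gamma$. Thus $|\partial_sA|\le C|w|$ and $|\partial_sA\cdot n|\le C|\vt w|$. The second term is therefore bounded by $C(\fe\,w^2/\xi)^{1/2}$, and it vanishes on $\omega$.

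Multiply \eqref{density} by $v^2$ and integrate by parts. Since $\Phi(\phi)$ is bounded, we obtain the trace inequality
\[
\int_{\Omega\setminus\omega}v^2\frac{w^2}\xi\,dx\le C\int_\Omega\big(v^2+|v||\nabla v|\big)dx+C\|v\|_{L^\infty}^2\cE_1 .
\]
The Cauchy--Schwarz inequality now gives \eqref{trace}. For controlled $v$, the conclusion follows from \eqref{lower} and the bound $\int|v||\nabla v|\le C\|v\|_\#^2$ of \eqref{dual}.

For the last assertion, let $y=(1-\Delta)^{-1}\dv[A]$ on $\R^3$, so that $\|y\|_{H^1}=\|\dv[A]\|_{H^{-1}}$. The kernel of $(1-\Delta)^{-1}$ has its gradient in $L^{4/3}(\R^3)$. This and \eqref{dual} give
\begin{equation}\label{yukawa}
\|y\|_{L^\infty}\le C\|u\|_{L^4},\qquad\|y\|_{L^2}\le\|[A]\|_{H^{-1}}\le C\|u\|_* .
\end{equation}
By \eqref{trace},
\[
\|y\|_{H^1}^2=-\int_\Omega[A]\cdot\nabla y\,dx\le C\|u\|_*\|y\|_{H^1}+C\big(\cE_1\|u\|_*\|y\|_{H^1}\big)^{1/2}+C\|u\|_{L^4}\cE_1 .
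\]
Hence $\|y\|_{H^1}^2\le C\|u\|_*^2+C(\cE_1\|u\|_*)^{2/3}+C\|u\|_{L^4}\cE_1\prec\cE$.
\end{proof}

\begin{lemma}\label{l:grad}
If $A$ is normal, there is a controlled $v_A\in H^1_0(\Omega)$ with $\|\nabla v_A-[A]\|_{L^2}^2\prec\cE$.
\end{lemma}

\begin{proof}
For each constant vector $\mathbf c$, the field $A\times\mathbf c$ is tangential and $\dv[A\times\mathbf c]=\mathbf c\cdot\curl[A]$. By Lemma~\ref{l:trace}, $\|\curl[A]\|_{H^{-1}}^2\prec\cE$. Let $y=-(1-\Delta)^{-1}\dv[A]$. It satisfies \eqref{yukawa}, and
\[
[A]-\nabla y=(1-\Delta)^{-1}\big([A]+\curl\curl[A]\big).
\]
Thus $\|[A]-\nabla y\|_{L^2}^2\prec\cE$. Let $v_A$ be $y$ times a cutoff in $C_c^\infty(\Omega)$ that equals $1$ for $|d|\le2d_0$. Then
\[
\|\nabla v_A-[A]\|_{L^2}\le\|\nabla y-[A]\|_{L^2}+C\|y\|_{L^2},\qquad\|\nabla v_A\|_*\le C\|\nabla v_A-[A]\|_{L^2}+C\|u\|_* ,
\]
which proves the lemma.
\end{proof}

\begin{theorem}[Expansion of the electrostatics]\label{t:ele}
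Let $v=\psi_\phi-\psi_\Gamma$ and $r=\nabla v-[e]=\nabla\psi_\phi-e(x,\phi)$. Then $v$ is controlled, $\|r\|_{L^2}^2\prec\cE$, and $R\prec\cE$. Consequently,
\begin{equation}\label{coercive}
\cR-\cE_1\prec\cE .
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu=a(\phi)\int_0^1B''(\psi_\Gamma+\theta v)\,d\theta$, so that $0\le\mu\le C$. Then
\[
-\dv(\ve(\phi)\nabla v)+\mu v=\dv([\ve]\nabla\psi_\Gamma)-[a]B'(\psi_\Gamma).
\]
Since $\nabla\psi_\Gamma$ is bounded, \cite[Theorem~8.16]{GT} gives $\|v\|_{L^\infty}\le C\|u\|_{L^4}$. The same equation can be written as
\begin{equation}\label{EL}
\int_\Omega\Big\{\big(\ve(\phi)r+[J]\big)\cdot\nabla y+\big([a]B'(\psi_\Gamma)+\mu v\big)y\Big\}dx=0\qquad\forall y\in H^1_0(\Omega).
\end{equation}
Take $y=v-v_e$, with $v_e$ from Lemma~\ref{l:grad}. Then $r=\nabla y+(\nabla v_e-[e])$ and $\mu vy\ge-C|v_e||y|$. By \eqref{dual} and Poincar\'e's inequality,
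\[
\|y\|_{H^1}\le C\big(\|\nabla v_e-[e]\|_{L^2}+\|\dv[J]\|_{H^{-1}}+\|u\|_*+\|v_e\|_{L^2}\big).
\]
Lemmas~\ref{l:trace} and~\ref{l:grad} give $\|y\|_{H^1}^2\prec\cE$. So $v$ is controlled and $\|r\|_{L^2}^2\prec\cE$.

Each of the four terms in \eqref{R} is now $\prec\cE$. For the second use Lemma~\ref{l:trace}, for the third \eqref{dual}, and for the fourth $|\mathcal B(v)|\le Cv^2$.

Finally, $p_1=0$ for $|d|\le d_0$ and $\partial_sp_1(x,\chi)=0$. Hence $|[p_1]|\le C|\vt|u^2$. Also $\xi|[p_2]|\le C\xi|u|$. Now \eqref{coercive} follows from \eqref{lower}.
\end{proof}

\section{Convergence of the Relaxation Dynamics}\label{s:dyn}

We first show that the estimates above survive differentiation when the interface and the phase field are deformed together.

Let $\Gamma_\tau$ be a smooth family of admissible interfaces with normal velocity $\zeta$, and let $c$ be a smooth function on $\Gamma_\tau$. Put
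\begin{equation}\label{X}
X=\eta\,(\zeta+cd)\,\nu,\qquad D=\partial_\tau+X\cdot\nabla_x .
\end{equation}
The flow $T_\tau$ of $X$ carries $G_0$ onto $G_\tau$, and is the identity near $\overline\omega$ and $\partial\Omega$. Since $D$ is tangent to the moving interface, it maps $\cS$ into $\cS$.

The wells of $q^2$ move with $\tau$. To follow them, let
\[
\beta(x,s)=-\tfrac16\big(1-(1-\eta)\chi\big)(1-s)\,Dm(x,0)\qquad\text{at }\tau=0 .
\]
This function is Lipschitz and vanishes on $\omega$. Define $\phi_\tau$ by $\phi_\tau\circ T_\tau=\phi+\tau\xi\beta(x,\phi)$. A dot denotes the derivative at $\tau=0$ along $(\phi_\tau,\Gamma_\tau)$. In particular,
\[
\dot\phi=-X\cdot\nabla\phi+\xi\beta\qquad\text{in }L^2(\Omega).
\]

\begin{lemma}\label{l:deform}
The quantities $\cR$, $\cE_0$, and $L$ are differentiable along this deformation, and
\begin{gather*}
\dot\cR=\frac1\xi\int_\Omega c\,q\,n\cdot Z\,dx+O(\cE),\qquad\dot\cE_0=O(\cE),\\
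\dot L=\int_\Omega(D\lambda+\lambda\dv X)[\Phi]\,dx+O(\cE).
\end{gather*}
\end{lemma}

\begin{proof}
We change variables by $T_\tau$ in every integral. Dots on integrands denote the resulting material derivatives. For $|d|\le d_0$ we have $Dd=cd$. Therefore
\begin{equation}\label{Dn}
|D\vt|\le C|\vt|,\qquad Dn+(\nabla X)^Tn=\nabla\big(cd\cos\sigma(d)\big)=cn+O(|\vt|).
\end{equation}

\emph{Step 1. The local terms.} For piecewise smooth $p$, the derivative of $\int[p]$ is
\[
\int_\Omega[Dp+p\dv X]\,dx+\xi\int_\Omega\beta\,\partial_sp\,dx .
\]
The function $Dp_1+p_1\dv X$ shares the two vanishing properties of $p_1$ used in Theorem~\ref{t:ele}. Moreover, $|\partial_sp_1|$, $\Psi'$, and $|w|$ are bounded by $C|u|$. Apply the formula to $p_1$, $\xi p_2$, $\vt\Psi$, and $\lambda Q$, and use \eqref{lower}, \eqref{L1}, and \eqref{Dn}. We obtain the assertions on $\cE_0$ and $L$, and that $\int([p_1]+\xi[p_2])$ has derivative $O(\cE)$.

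\emph{Step 2. The term $\cE_1$.} The part $F_\omega$ does not change. By \eqref{mends}, $Dm+w'\beta$ vanishes at $s=1$. It also vanishes at $s=0$ when $d\ge-d_0$. Hence
\[
|\dot q|=\xi\,|Dm+\beta\,\partial_sq|\le C\xi\big(|q|+\xi+|u|\chi_{\{d<-d_0\}}\big).
\]
Using $\xi\nabla\phi=Z-qn$, we compute
\[
\dot Z=-(\nabla X)^TZ+q\big(Dn+(\nabla X)^Tn\big)+\dot q\,n+\xi^2\nabla_x\beta+\xi\,\partial_s\beta\,(Z-qn).
\]
Insert these in
\[
\dot\cE_1=\int_{\Omega\setminus\omega}\Big\{\frac1\xi\big(Z\cdot\dot Z+\vt^2q\dot q+q^2\vt D\vt\big)+\fe\dv X\Big\}dx .
\]
By \eqref{Dn}, the integrand equals $cq\,n\cdot Z/\xi$ up to $O(\fe+|Z||q|+\xi^2+|\vt|u^2)$. By \eqref{apriori}, $\int_{\Omega\setminus\omega}|Z||q|\le C\xi\cE_1^{1/2}$. So $\dot\cE_1=\xi^{-1}\int cq\,n\cdot Z+O(\cE)$.

\emph{Step 3. The term $R$.} After the change of variables, the functional in \eqref{R} is uniformly convex on $H^1_0$ and depends smoothly on $\tau$. Its minimizers are uniformly bounded and depend continuously on $\tau$ in $H^1$. So $R$ is differentiable, and $\dot R$ is the $\tau$-derivative of the functional at the fixed minimizer $v$.

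The fields $e$ and $J$ are pulled back to $(\nabla T_\tau)^Te$ and $\det(\nabla T_\tau)(\nabla T_\tau)^{-1}J$. These are respectively normal and tangential for $\Gamma_0$, since $T_\tau$ maps $\Gamma_0$ onto $\Gamma_\tau$. The same is then true of their derivatives
\[
e'=De+(\nabla X)^Te,\qquad J'=DJ+(\dv X)J-(\nabla X)J .
\]
We obtain
\[
\dot R=\int_\Omega\Big\{[J']\cdot\nabla v-\ve(\phi)\,r\cdot[e']+O\big(|r|^2+|u||v|+v^2+\xi(|r|+|v|+|\nabla v|)\big)\Big\}dx .
\]
The remainder is $O(\cE)$ by Theorem~\ref{t:ele} and \eqref{dual}. The first term is $O(\cE)$ by Lemma~\ref{l:trace}. In the second term, Lemma~\ref{l:grad} lets us replace $[e']$ by $\nabla v_{e'}$, with an error $O(\cE)$. By \eqref{EL},
\[
-\int_\Omega\ve(\phi)\,r\cdot\nabla v_{e'}\,dx=\int_\Omega\Big\{[J]\cdot\nabla v_{e'}+\big([a]B'(\psi_\Gamma)+\mu v\big)v_{e'}\Big\}dx .
\]
This is $O(\cE)$ by Lemma~\ref{l:trace} and \eqref{dual}, because $v$ and $v_{e'}$ are controlled. Hence $\dot R=O(\cE)$.
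\end{proof}

Next we construct the phase-field flow.

\begin{proof}[Proof of Proposition~\ref{p:exist}]
For $|\phi|\le3$, the potential $\psi_\phi$ solves a uniformly elliptic equation with a bounded right-hand side. It is therefore bounded in some $C^\alpha(\overline\Omega)$, uniformly in $\phi$ \cite[Theorem~8.29]{GT}.

Let $\varphi\in H^1\cap L^\infty$ be supported in a ball of radius $\varrho$ centered at $x_0$. Test \eqref{PB} with $(\psi_\phi-\psi_\phi(x_0))\varphi^2$, or with $(\psi_\phi-\psi_\infty)\varphi^2$ if the ball meets $\partial\Omega$. This gives $\int|\nabla\psi_\phi|^2\varphi^2\le C\varrho^{2\alpha}\int|\nabla\varphi|^2+C\int\varphi^2$. A partition of unity then yields, for each $\kappa>0$,
\begin{equation}\label{form}
\int_\Omega|\nabla\psi_\phi|^2\varphi^2dx\le\kappa\|\nabla\varphi\|_{L^2}^2+C_\kappa\|\varphi\|_{L^2}^2\qquad\forall\varphi\in H^1(\Omega).
\end{equation}

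Let $F^\psi_\xi$ be $F_\xi$ with $F_{\rm ele}[\phi]$ replaced by $-E_\phi[\psi]$. On $\{|\phi|\le3\}$, the functional $F_\xi$ is the supremum of $F^\psi_\xi$ over the potentials $\psi$ just considered. Apply \eqref{form} with $\kappa$ a small multiple of $\xi$. Then each $F_\xi^\psi+C_\xi\|\cdot\|_{L^2}^2$ is convex and lower semicontinuous in $L^2$ on this set. The same therefore holds for $F_\xi+C_\xi\|\cdot\|_{L^2}^2$. The theory of gradient flows of such functionals \cite[Chapter~III]{Brezis} gives a unique solution of \eqref{subgrad} with $|\phi|\le3$, together with the energy identity.

It remains to show that $-1\le\phi\le2$. Let $\hat\phi$ be the truncation of $\phi$ to $[-1,2]$, and let $\psi=\psi_{\hat\phi}$. Then $\ve(\hat\phi)=\ve(\phi)$. For small $\xi$, the function $W/\xi+P_0s^2+(\rho_0U-B(\psi))a(s)$ decreases on $[-3,-1]$ and increases on $[2,3]$. So $F_\xi[\phi]\ge F^\psi_\xi[\phi]\ge F^\psi_\xi[\hat\phi]=F_\xi[\hat\phi]$. Hence the implicit Euler scheme preserves the range $[-1,2]$, and so does its limit.
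\end{proof}

By \eqref{decomp} and Lemma~\ref{l:deform}, $F_\xi[\phi_\tau]$ is differentiable at $\tau=0$. Take $\phi=\phi(t)$ and $\tilde\phi=\phi_\tau$ in \eqref{subgrad}, with $\tau$ of either sign. For a.e.\ $t$ and every deformation of the above type, we get
\begin{equation}\label{inner}
\dot F_\xi=-\xi\int_\Omega\partial_t\phi\,\dot\phi\,dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The free energy decreases, so $F_\xi[\phi(t)]\le K$, and the preceding estimates apply at every time.

\emph{Step 1. Coercivity.} By \eqref{coercive}, we can fix $\Lambda$ so large that
\[
\cY=\cR+\Lambda(\cE_0+\xi^2)\quad\text{satisfies}\quad\tfrac12\cE\le\cY\le C\cE .
\]
By \eqref{decomp}, $\cY\le C(D_\xi+\xi)$. This proves the third estimate in \eqref{mainest}.

\emph{Step 2. The Gronwall inequality.} By \eqref{decomp},
\[
\cY=F_\xi[\phi]-\int_\Omega\ell(x,t,\phi)\,dx+(\text{a smooth function of }t),\qquad\ell=\lambda Q-\Lambda\vt\Psi .
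\]
At time $t$, use the deformation given by the flow itself: $\Gamma_\tau=\Gamma_{t+\tau}$, $\zeta=f$, and $c=0$. Lemma~\ref{l:deform} gives $\dot\cY=O(\cE)$. Put $y=\partial_t\phi-\dot\phi$. The explicit dependence on time is the same in $d\cY/dt$ and in $\dot\cY$. So the energy identity and \eqref{inner} give
\[
\frac{d\cY}{dt}-\dot\cY=-\int_\Omega(\xi\partial_t\phi+\partial_s\ell)\,y\,dx
\le-\frac\xi2\int_\Omega y^2dx+\frac1{2\xi}\int_\Omega(\xi\dot\phi+\partial_s\ell)^2dx .
\]
Here
\[
\xi\dot\phi+\partial_s\ell=-X\cdot Z+(X\cdot n+\lambda)q+\xi^2\beta-\Lambda\vt\Psi'(\phi).
\]
The Lipschitz function $X\cdot n+\lambda$ is supported in the tube. It vanishes on $\Gamma_t$ by \eqref{onGamma}, so it is $O(|\vt|)$. By \eqref{Psi}, the last integral above is at most $C\xi\cE$. Gronwall's inequality now yields
\begin{equation}\label{gronwall}
\sup_{0\le t\le T}\cE(t)+\xi\int_0^T\!\!\int_\Omega y^2dx\,dt\le C\cE(0).
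\end{equation}

\emph{Step 3. The errors.} The bound $D_\xi\le C\cE^{1/2}$ follows from \eqref{decomp}, \eqref{apriori}, \eqref{L1}, and \eqref{coercive}. Theorem~\ref{t:ele} gives $\|\psi_\phi-\psi_\Gamma\|_{W^{1,1}}\le C\cE^{1/2}$. It also bounds the electrostatic stress, because $\nabla\psi_\phi=e(x,\phi)+r$ implies
\[
|T_{\rm ele}(\phi)-T_{\rm ele}(\chi)|\le C\big(|u|+|r|+|r|^2+|v|\big).
\]

For the surface stress, note first that $\int_\omega|T_{\rm sur}|\le C(F_\omega[\phi]+\xi)\le C\cE^{1/2}$. On $\Omega\setminus\omega$, write $\approx$ for equality up to $O(\cE^{1/2})$ in $L^1$. From $\xi\nabla\phi=Z-qn$, \eqref{apriori}, and \eqref{L1},
\[
\xi\nabla\phi\otimes\nabla\phi\approx\frac{q^2}\xi\,n\otimes n,\qquad\xi|\nabla\phi|^2\approx\frac{w^2}\xi\approx\frac{q^2}\xi\approx-n\cdot\nabla\Phi(\phi).
\]
Hence, for $\|\Xi\|_{C^1}\le1$,
\[
\int_\Omega T_{\rm sur}(\phi):\Xi\,dx=\int_\Omega\Phi(\phi)\dv\big(((I-n\otimes n):\Xi)\,n\big)dx+O(\cE^{1/2}).
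\]
Replacing $\Phi(\phi)$ by $\chi$ costs $O(\cE^{1/2})$ and produces $\int_\Gamma(I-\nu\otimes\nu):\Xi\,dS$. This completes the proof of \eqref{mainest}.

The same computation gives $\int_{\Omega\setminus\omega}w^2/\xi=\mathrm{Area}(\Gamma)+O(\cE^{1/2})$. Since $w^2\le C|u|$, the lower bound in (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:long}]
(1) Let $t<T_1$. The energy identity and \eqref{apriori} give
\[
\|\Phi(\phi(T_1))-\Phi(\phi(t))\|_{L^1}\le C(T_1-t)^{1/2},\qquad\|\phi-\Phi(\phi)\|_{L^1}\le C\xi^{1/2}.
\]
Also $F_\xi[\phi(T_1)]\le F_\xi[\phi(t)]$. Apply Theorem~\ref{t:main} on $[0,t]$, let $\xi\to0$, and then let $t\uparrow T_1$. We find that $\phi(T_1)\to\chi(T_1)$ in $L^1$ and $\limsup F_\xi[\phi(T_1)]\le F_0[\Gamma_{T_1}]$. The $\Gamma$-convergence gives the opposite inequality for the lower limit. So $D_\xi(T_1)\to0$, and the theorem applies on $[T_1,T]$.

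(2) We argue as in \cite{KS}. Let $\chi_*$ be the local minimizer, $F_*$ its free energy, and $\varrho>0$ small. By compactness and $\Gamma$-convergence, there is $\kappa\in(0,\varrho)$ with the following property. For small $\xi$, we have $F_\xi\ge F_*+2\kappa$ on the $L^1$ sphere of radius $\varrho$ about $\chi_*$, and $F_\xi\ge F_*-\kappa$ inside it.

Choose $T$ such that $\|\chi(t)-\chi_*\|_{L^1}<\varrho/2$ and $|F_0[\Gamma_t]-F_*|<\kappa$ for $t\ge T$. By Theorem~\ref{t:main}, for small $\xi$, $\phi(T)$ lies inside the sphere and has free energy below $F_*+2\kappa$. The solution never reaches the sphere afterwards. Hence $D_\xi(t)\le5\varrho$ for $t\ge T$.
\end{proof}

\section{The First-Order Correction}\label{s:first}

Since $|[\Phi]|\le Cu^2$, the first estimate in \eqref{lower} shows that
\begin{equation}\label{vanish}
\int_\Omega\varphi\,[\Phi]\,dx=O(\cE)\qquad\text{if $\varphi$ is Lipschitz and vanishes on }\Gamma .
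\end{equation}
We combine this with a duality argument.

\begin{proof}[Proof of Theorem~\ref{t:first}]
Fix $t_0$ and $\varphi$, and let $\zeta$ solve \eqref{adjoint}. We keep the notation $X$, $\beta$, and $y$ of Step 2 in the proof of Theorem~\ref{t:main}. Thus
\begin{equation}\label{phit}
\partial_t\phi=y+\frac1\xi\big(q\,X\cdot n-X\cdot Z\big)+\xi\beta .
\end{equation}
Write $\mathcal O$ for any term that is $O(\cE+\xi\|y\|_{L^2}^2)$. By \eqref{gronwall}, its integral in time is $O(\cE(0))$.

At a fixed time $t$, consider a second deformation. Its interfaces are the normal graphs of $\tau\zeta$ over $\Gamma_t$, and in \eqref{X} we take
\[
c=f\zeta .
\]
Denote its vector field, material derivative, and well correction by $Y$, $D_Y$, and $\beta_Y$. Let $\mathcal Z=\xi^{-1}\int cq\,n\cdot Z\,dx$. This term is not evidently $O(\cE)$, and $c$ is chosen so that it cancels. We evaluate both sides of \eqref{inner} for this deformation.

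By \eqref{decomp} and Lemma~\ref{l:deform}, the left-hand side is
\begin{equation}\label{left}
-\int_\Gamma f\zeta\,dS+\xi\,\delta_\zeta F_1+\int_\Omega(D_Y\lambda+\lambda\dv Y)[\Phi]\,dx+\mathcal Z+\mathcal O .
\end{equation}
With $\alpha=Y\cdot n$, the right-hand side is
\[
\int_\Omega\partial_t\phi\,\big(Y\cdot Z-\alpha q-\xi^2\beta_Y\big)dx .
\]
By \eqref{phit} and \eqref{L1}, the term containing $\beta_Y$ is $\mathcal O$. Since $(X\cdot n)Y=cn+O(|\vt|)$, \eqref{phit} also gives $\int\partial_t\phi\,Y\cdot Z=\mathcal Z+\mathcal O$.

For the remaining term we use $\partial_sQ=q$, $Q(x,0)=0$, and $Q(x,1)=1+\xi\gamma_1$ on $\Gamma$. The chain rule and the transport theorem give
\[
\int_\Omega\alpha q\,\partial_t\phi\,dx=\frac d{dt}\int_\Omega\alpha[Q]\,dx+\int_\Gamma(1+\xi\gamma_1)f\zeta\,dS-\int_\Omega\partial_t\alpha\,[\Phi]\,dx+O(\xi\|u\|_{L^1}).
\]
Equating the two sides, we see that $\mathcal Z$ and $\int_\Gamma f\zeta$ cancel. What is left is
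\[
\frac d{dt}\int_\Omega\alpha[Q]\,dx=\int_\Omega\big(\partial_t\alpha-D_Y\lambda-\lambda\dv Y\big)[\Phi]\,dx-\xi\Big(\delta_\zeta F_1+\int_\Gamma\gamma_1f\zeta\,dS\Big)+\mathcal O .
\]

On $\Gamma$ we have, by \eqref{onGamma} and \eqref{X},
\[
\partial_t\alpha=\partial_t^\circ\zeta-fc,\qquad D_Y\lambda=-f'\zeta,\qquad\lambda\dv Y=-f(2H\zeta+c).
\]
So the Lipschitz function multiplying $[\Phi]$ equals $\partial_t^\circ\zeta+f'\zeta+2Hf\zeta=0$ on $\Gamma$. By \eqref{vanish}, its integral against $[\Phi]$ is $O(\cE)$.

Integrate over $[0,t_0]$. Note that $\int\alpha[Q]=\int\alpha[\Phi]+O(\cE)$, and that $\alpha(t_0)=\varphi$ on $\Gamma_{t_0}$. Using \eqref{vanish} once more, we obtain
\begin{equation}\label{final}
\int_\Omega\varphi\,[\Phi]\,dx\,\Big|_{t=t_0}=\int_\Omega\alpha\,[\Phi]\,dx\,\Big|_{t=0}+\xi\langle h_1(t_0),\varphi\rangle+O(\cE(0)).
\end{equation}
For well-prepared data, the first and last terms on the right are $O(\xi^2)$. In general they are $O(D_\xi(0)+\xi)$, by \eqref{mainest}. This proves \eqref{exp1}.

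Finally, \eqref{decomp} and \eqref{coercive} give
\[
F_\xi[\phi]=F_0+\xi F_1+\Theta_\xi+\int_\Omega\lambda[\Phi]\,dx+O(\cE).
\]
By \eqref{onGamma} and \eqref{vanish}, we may replace $\lambda$ by a smooth extension of $-f$. Applying \eqref{final} to this extension proves \eqref{exp2}.
\end{proof}

\end{document}
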